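\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Tst}{T^{\mathrm{st}}}
\newcommand{\Tsch}{T^{\mathrm{sch}}}
\newcommand{\Tad}{T^{\mathrm{ad}}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Sharp Asymptotics for Distance-Unbiased Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
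\noindent A distance-unbiased rule sorts a permutation by repeatedly drawing a distance, choosing a uniformly random pair of positions at that distance, and ordering its entries. Bierwirth, Doerr, and Lengler showed that the best scheduled rules and the best adaptive rules both need $\Theta(n(\log n)^2/\log\log n)$ iterations. We determine these runtimes up to a relative error of $(\log n)^{-1+o(1)}$. In both classes, the optimal worst-case expected runtime is
\[
 \frac{n(\log n)^2}{W(e^{\gamma-1}\log n)}+\Oh(n\log n\log\log n),
\]
where $W$ is the Lambert function and $\gamma$ is Euler's constant. We obtain the same precision for failure probability $n^{-a}$, where the classes separate: the leading constant is $1$ for adaptive rules and $1+a$ for scheduled rules. For static rules, we prove that the harmonic sorter needs $(3+o(1))n(\log n)^2$ iterations, while the optimal static constant lies between $1$ and $8/3$. The harmonic sorter is therefore not optimal to leading order.
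\end{abstract}
\medskip
\noindent\textbf{Keywords:}
Runtime analysis; randomized sorting; parameter control; drift analysis; Dickman distribution

\section{Introduction}
\label{sec:introduction}

A permutation can be sorted with almost no coordination: draw two positions at random, put their entries in order, and repeat. The cost depends on how the positions are drawn. Uniformly random pairs need $\Theta(n^2\log n)$ draws in the worst case. The harmonic sorter of Olesker-Taylor, which gives a pair at distance $d$ a weight of $1/d$, needs only $\Theta(n(\log n)^2)$~\cite{OT}. The same weights are optimal up to a constant factor for blind search on the integers~\cite{DRWW}.

Bierwirth, Doerr, and Lengler~\cite{BDL} placed the harmonic sorter in the class of \emph{distance-unbiased} rules, which treat all pairs at the same distance alike. Such a rule is \emph{static} if its distance distribution never changes, \emph{scheduled} if the distribution depends only on time, and \emph{adaptive} if it may depend on the permutation and the whole history. They proved that the optimal high-probability runtime is $\Theta(n(\log n)^2)$ for static rules and $\Theta(n(\log n)^2/\log\log n)$ for the other two classes. Their upper and lower bounds differ by unspecified constant factors. This leaves open what the optimal runtimes are, whether seeing the permutation helps at all, and whether any static rule of this kind beats the harmonic sorter.

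Our main result determines the optimal scheduled and adaptive runtimes. Let $\Tsch(n,\delta)$ and $\Tad(n,\delta)$ be the numbers of iterations that the best rules in these classes need to sort each input with failure probability at most $\delta$. For $n^{-\Oh(1)}\le\delta\le1/2$, we prove
\begin{align*}
 \Tsch(n,\delta)&=\frac{n\log n\,\log(n/\delta)}{W\bigl(e^{\gamma-1}\log(n/\delta)\bigr)}+\Oh(n\log n\log\log n),\\
 \Tad(n,\delta)&=\frac{n(\log n)^2}{W(e^{\gamma-1}\log n)}+\Oh(n\log n\log\log n).
\end{align*}
Here $W$ is the inverse of $w\mapsto we^w$, so that
\[
 W(e^{\gamma-1}\log n)=\log\log n-\log\log\log n+\gamma-1+o(1).
\]
The formula for $\Tad$ also gives the optimal worst-case expected runtime in both classes. In expectation, full information thus saves at most a fraction $\Oh((\log\log n)^2/\log n)$ of the iterations. At failure probability $1/n$ it saves asymptotically half of them, and for superpolynomially small failure probabilities it can save an unbounded factor.

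Our lower bound builds on the multiscale block construction of~\cite{BDL} and its accounting of probability mass. Our upper bound uses threshold projections~\cite{OT}, decreasing distances as in Goodrich's Annealing Sort~\cite{Goodrich}, and the observation from~\cite{BDL} that misplaced bits move almost freely once they are few. The new ingredient that makes the two bounds meet is the generalized Dickman distribution. For every rule, there is a scale at which a Dickman variable dominates the distance that an entry can travel. Conversely, the Dickman distribution function is a potential that loses almost nothing when the exchange distance shrinks continuously.

For static rules, we show that the harmonic sorter takes $3n(\log n)^2+\Oh(n\log n)$ iterations, both in the worst case and on almost all inputs. Adding a vanishing fraction of adjacent exchanges lowers the constant to about $2.664$ or less, and no static rule has a constant below $1$. We do not determine the optimal static constant.

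Section~\ref{sec:model} fixes the model and collects our tools. Section~\ref{sec:static} treats static rules. Sections~\ref{sec:lower} and~\ref{sec:upper}, which do not depend on it, prove the lower and upper bounds that combine into the main result, Corollary~\ref{cor:main}. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}
\label{sec:model}

Logarithms are natural, $L=\log n$, and $n$ is always sufficiently large. For $B>0$, put
\[
 \mu(B)=\frac{B}{W(e^{\gamma-1}B)}.
\]
Equivalently, $m=\mu(B)$ solves $m(\log m+\gamma-1)=B$. As $B\to\infty$, we have $\mu(B)\sim B/\log B$ and $\mu'(B)\sim1/\log B$.

\subsection{Sampling Rules and Runtime}

We use the model of~\cite{BDL}. Let $\pi_t$ be the permutation of $[n]$ after $t$ iterations, and let $\cF_t$ be the history up to that time. The rule chooses a distribution $p_t$ on $[n-1]$ and proposes the pair $(i,i+d)$ with probability $p_t(d)/(n-d)$. The entries are exchanged if $\pi_t(i)>\pi_t(i+d)$. For a static rule all $p_t$ coincide, and for static and scheduled rules they are fixed without knowledge of the input. An adaptive rule may let $p_t$ depend on $\cF_t$. If one of our rules draws a distance of at least $n$, it uses $n-1$ instead.

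The runtime $T(\pi)$ is the first $t$ with $\pi_t=\mathrm{id}$ when $\pi_0=\pi$. We define $\Tst(n,\delta)$, $\Tsch(n,\delta)$, and $\Tad(n,\delta)$ as the least $t$ for which some static, scheduled, or adaptive rule, respectively, satisfies $\Pr[T(\pi)>t]\le\delta$ for every $\pi$.

\subsection{Threshold Projections}

The \emph{displacement} of the value $\pi(i)$ is $|\pi(i)-i|$, and $\Delta$ denotes the largest displacement. For $c\in[n-1]$, the \emph{projection} at $c$ is the bit string with a zero wherever $\pi(i)\le c$ and a one elsewhere. Each proposal orders the two corresponding bits in every projection.

For $x\ge1$, a zero at position $c+x$ or a one at position $c+1-x$ is a \emph{misplaced bit} of \emph{depth} $x$. There are equally many misplaced zeros and ones, say $U_c$ of each. Let $\cM_c$ be the multiset of their depths, and let $\cM$ be the multiset union of all $\cM_c$. An \emph{inversion} of the projection is a one followed, at some distance, by a zero. Let $I_c$ be the number of inversions, and put $R=\sum_cI_c$. The permutation is sorted exactly when $R=0$.

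\begin{lemma}
\label{lem:basic}
The following hold for every permutation and every threshold $c$.
\begin{enumerate}
 \item A value with displacement $a$ contributes the depths $1,\ldots,a$ to $\cM$. All inversions of the projection at $c$ lie within $[c-\Delta+1,c+\Delta]$.
 \item Exchanging an inversion of length $d$ lowers $I_c$ by exactly $d$. Moreover,
 \[
  I_c=\sum_{x\in\cM_c}\bigl(x-\tfrac12\bigr),\qquad U_c^2\le I_c\le\Delta^2,\qquad R=\frac12\sum_i(\pi(i)-i)^2.
 \]
 \item No iteration creates a misplaced bit or increases the depth of one.
 \item For a misplaced bit of depth $x$, all but at most $U_c-1$ of the distances $d<x$ are \emph{free}: pairing the bit with the position $d$ steps closer to the threshold lowers its depth by $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
A value $v$ at position $i>v$ is misplaced for $v\le c<i$, with depth $i-c$. The case $i<v$ is symmetric. Thus all depths are at most $\Delta$, and (i) follows.

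The sum of the positions of the zeros is $I_c+c(c+1)/2$. This gives the first two claims of (ii). The bounds on $I_c$ hold because the depths on either side are $U_c$ distinct numbers in $[\Delta]$. The formula for $R$ follows from (i).

An exchange that changes the projection either crosses the threshold and corrects two misplaced bits, or stays on one side and moves a misplaced bit toward the threshold. This proves (iii). Finally, a distance $d<x$ is free unless the other position holds another misplaced bit on the same side.
\end{proof}

\noindent The formula for $R$ is a form of the classical relation between Spearman's distance and weighted inversions~\cite{DS}. By (iii), none of $U_c$, $I_c$, and $\Delta$ ever increases. We use this without further mention.

\begin{lemma}
\label{lem:harmonic}
Suppose that, in every iteration, each pair at distance $d\le2\Delta(\pi_0)$ is proposed with conditional probability at least $1/(dZ)$. Then
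\[
 \E[R(\pi_{t+1})\mid\cF_t]\le(1-1/Z)R(\pi_t)
 \qquad\text{and}\qquad
 \Pr[T(\pi_0)>t]\le n^3e^{-t/Z}.
\]
The first bound is an equality if these probabilities equal $1/(dZ)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, each inversion of each projection contributes at least $d\cdot1/(dZ)$ to the expected decrease of $R$. Since $R$ is an integer and $R\le n^3$, Markov's inequality gives the tail bound.
\end{proof}

\noindent For $1\le a\le b$, the \emph{harmonic rule on $[a,b]$} draws an integer $d\in[a,b]$ with probability proportional to $1/d$. It proposes each pair at such a distance with probability at least $1/(dn(1+\log(b/a)))$.

\subsection{The Dickman Distribution}

For $m\ge1$, let $D_m$ be the sum of the points of a Poisson process on $(0,1]$ with intensity $m\,dv/v$. Its law is the generalized Dickman distribution; see, for example,~\cite{PW}. We write $F=F_m$ for its distribution function, which vanishes on $(-\infty,0]$. The facts we need are standard or follow directly from standard ones.

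\begin{lemma}
\label{lem:dickman}
The function $F$ is continuous and has the following properties.
\begin{enumerate}
 \item $F(y)=y^me^{-\gamma m}/\Gamma(m+1)$ for $0\le y\le1$, and $F(2m)\ge1/2$.
 \item For all $y,\kappa>0$,
 \[
  F(e^\kappa y)\le e^{m\kappa}F(y)
  \qquad\text{and}\qquad
  (1-m\kappa)F(e^\kappa y)+m\kappa F(y-1)\le F(y).
 \]
 \item If $m=\mu(B)+K$ for a fixed real $K$, then $F(1)=e^{-B}B^{-K-1/2+o(1)}$ as $B\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Mecke formula for Poisson processes gives $\E[D_mf(D_m)]=m\int_0^1\E[f(D_m+v)]\,dv$ for measurable $f\ge0$. Since $D_m>0$ almost surely, it has the density
\begin{equation}
 F'(y)=\frac my\bigl(F(y)-F(y-1)\bigr),\qquad y>0.
 \label{eq:delay}
\end{equation}
Hence $F(y)=F(1)y^m$ on $[0,1]$, and $\E[e^{-sD_m}]\sim F(1)\Gamma(m+1)s^{-m}$ as $s\to\infty$. We also have
\[
 \E[e^{-sD_m}]=\exp\Bigl(-m\int_0^1\frac{1-e^{-sv}}v\,dv\Bigr)\sim e^{-\gamma m}s^{-m},
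\]
which identifies $F(1)$. Markov's inequality and $\E[D_m]=m$ complete (i).

By \eqref{eq:delay}, the function $F(y)/y^m$ is nonincreasing. Integrating \eqref{eq:delay} over $[y,e^\kappa y]$ gives $F(e^\kappa y)-F(y)\le m\kappa(F(e^\kappa y)-F(y-1))$. This proves (ii). For (iii), Stirling's formula gives
\[
 -\log F(1)=m(\log m+\gamma-1)+\tfrac12\log m+\Oh(1)=B+(K+\tfrac12)\log m+\Oh(1).\qedhere
\]
\end{proof}

\section{Leading Constants for Static Rules}
\label{sec:static}

We first locate the runtime of the harmonic sorter, then give a faster static rule, and finally bound all static rules from below. For real $\theta>0$, let
\[
 H_\theta=\int_0^1\frac{1-(1-v)^\theta}{v}\,dv,
\]
which extends the harmonic numbers. The first two results rest on a bound for higher moments of the depths.

\begin{lemma}
\label{lem:moments}
Fix $\theta\in[2,3)$ and $0<\lambda<H_\theta$, and put $A_c=\sum_{x\in\cM_c}x^\theta$. There are constants $C,I_*$ such that the following holds. If each pair at each distance $d$ is always proposed with conditional probability at least $1/(dZ)$, then for all $c$ and $t$,
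\[
 \E\bigl[A_c(\pi_t)\ind_{\{I_c(\pi_t)>I_*\}}\bigr]\le Cn^{\theta+1}e^{-\lambda t/Z}.
\]
\end{lemma}
\begin{proof}
We drop the index $c$. Put $s=(\theta+1)/2<2$ and fix $\lambda'\in(\lambda,H_\theta)$. Since $H_\theta$ is concave in $\theta$ and equals $(\theta+1)/2$ at $\theta=1$ and $\theta=2$, we have $s\ge H_\theta>\lambda$.

Consider a misplaced bit of depth $x$. On $(0,x]$, the function $d\mapsto(x^\theta-(x-d)^\theta)/d$ is nonincreasing, is at most $\theta x^{\theta-1}$, and has integral $H_\theta x^\theta$. Its sum over the free distances is therefore at least
\[
 H_\theta x^\theta-\theta Ux^{\theta-1}\ge\lambda'x^\theta-C_1U^\theta
\]
for a constant $C_1>0$. We sum over the $2U$ misplaced bits and use $U^2\le I$. The expected decrease of $A$ in one iteration is then at least $(\lambda'A-2C_1I^s)/Z$.

Next, $(1-u)^s\le(1-u)(1-(s-1)u)\le1-su+u^2$ for $u\in[0,1]$. Exchanging an inversion of length $d$ thus lowers $I^s$ by at least $sdI^{s-1}-d^2I^{s-2}$. Every inversion of length $d$ has a misplaced endpoint of depth greater than $d/2$, and a bit lies in at most one inversion of each length. Hence the lengths of all inversions sum to at most $\sum_{x\in\cM_c}2x^2\le2A$. The expected decrease of $I^s$ is therefore at least $(sI^s-2I^{s-2}A)/Z$.

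Let $\Phi=A+KI^s$ with $K=2C_1/(s-\lambda)$. Its expected decrease is at least
\[
 \frac{(\lambda'-2KI^{s-2})A+\lambda KI^s}{Z}.
\]
This is at least $\lambda\Phi/Z$ whenever $I$ exceeds a large enough constant $I_*$. The claim follows because $I$ never increases and $\Phi=\Oh(n^{\theta+1})$ initially.
\end{proof}

\noindent The harmonic sorter proposes each pair at distance $d$ with probability exactly $1/(dZ)$, where $Z=n(H_n-1)=nL+\Oh(n)$. We show that Lemma~\ref{lem:harmonic} is tight for it.

\begin{theorem}
\label{thm:harmonic}
Let $Z=n(H_n-1)$ and $0\le z\le3L$. The harmonic sorter satisfies $\Pr[T(\pi)>Z(3L+z)]=\Oh(e^{-z})$ for every $\pi$. If $R(\pi)\ge n^3/20$, then also
\[
 \Pr[T(\pi)\le Z(3L-z)]=\Oh(e^{-z/2}+n^{-1/5}).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:harmonic} gives the first claim and shows that $X_t=(1-1/Z)^{-t}R(\pi_t)$ is a martingale. We bound the moments of order $3/2$ of its increments.

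Suppose that $i<j$ and $g=\pi_t(i)-\pi_t(j)>0$, and put $d=j-i$. Exchanging this pair lowers $R$ by $dg$. If $a$ is the larger of the two displacements, then $d+g\le2a$. Charge the pair to a value attaining $a$. A value with displacement $a$ is charged at most $4a$ times, each time with $d^{1/2}g^{3/2}\le4a^2$. By Lemma~\ref{lem:basic}(i),
\[
 \E\bigl[(R(\pi_t)-R(\pi_{t+1}))^{3/2}\mid\cF_t\bigr]\le\frac{16}Z\sum_i|\pi_t(i)-i|^3\le\frac{48}Z\sum_{x\in\cM}x^2.
\]
Apply Lemma~\ref{lem:moments} with $\theta=2$ and $\lambda=1.4$. Thresholds with $I_c\le I_*$ satisfy $A_c\le4I_*I_c$ and are covered by Lemma~\ref{lem:harmonic}. Hence the last sum has expectation $\Oh(n^4e^{-1.4t/Z}+n^3e^{-t/Z})$.

The inequality of von Bahr and Esseen~\cite{vBE} states that, for $1\le q\le2$, every martingale satisfies $\E|X_t-X_0|^q\le2\sum_{u<t}\E|X_{u+1}-X_u|^q$. Centering a random variable increases its $q$th absolute moment by a factor of at most $2^q$. Moreover, $(1-1/Z)^{-u}=\Oh(e^{u/Z})$ for $u\le3ZL$. For $t=\lfloor Z(3L-z)\rfloor$, we obtain
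\[
 \E|X_t-X_0|^{3/2}=\Oh\Bigl(\frac1Z\sum_{u<t}\bigl(n^4e^{0.1u/Z}+n^3e^{0.5u/Z}\bigr)\Bigr)=\Oh(n^{4.3}+n^{4.5}e^{-z/2}).
\]
If $\pi_t$ is sorted, then $|X_t-X_0|\ge n^3/20$. Markov's inequality completes the proof.
\end{proof}

\noindent The condition on $R(\pi)$ holds for the reversed permutation. It also holds for almost all permutations, since for uniform $\pi$ the mean of $R$ is $(n^3-n)/12$ and the variance is $\Oh(n^5)$.

The \emph{boosted harmonic sorter} proposes a uniformly random adjacent pair with probability $L^{-1/2}$ and otherwise follows the harmonic sorter. It is static and distance-unbiased. Put
\[
 c_*=\min_{2\le\theta<3}\frac{\theta+2}{H_\theta}.
\]
Taking $\theta=2$ shows that $c_*\le8/3$. Numerically, $c_*\approx2.664$.

\begin{theorem}
\label{thm:boosted}
For every fixed $\eta>0$ and every $\pi$, the boosted harmonic sorter satisfies
\[
 \Pr[T(\pi)>(c_*+\eta)nL^2]\le n^{-\Omega(1)}.
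\]
\end{theorem}
\begin{proof}
Choose $\theta\in[2,3)$ and $\lambda<H_\theta$ with $(\theta+2)/\lambda<c_*+\eta/2$. Lemma~\ref{lem:moments} applies with $Z=(1+o(1))nL$. Since $A_c\ge1$ whenever $I_c>0$, a union bound shows that after $\lceil(c_*+\eta/2)nL^2\rceil$ iterations all thresholds satisfy $I_c\le I_*$, except with probability $n^{-\Omega(1)}$.

Every unsorted projection has an adjacent inversion. From this time on, each iteration therefore lowers each $I_c$ in expectation by at least $I_c/(I_*n\sqrt L)$. After $\lceil3I_*nL^{3/2}\rceil=o(nL^2)$ further iterations, the expectation of $R$ is at most $I_*n^{-2}$.
\end{proof}

\noindent For the lower bound, call a block of positions $a,\ldots,a+s-1$ holding the values $(a+1,\ldots,a+s-1,a)$ a \emph{cycle} of size $s$. Such blocks are also used in~\cite{BDL}, where the minimum is tracked. A cycle admits exactly one accepted exchange at each distance $d<s$, and this exchange splits it into cycles of sizes $s-d$ and $d$. We follow the larger part.

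\begin{theorem}
\label{thm:static-lower}
Fix $\eta\in(0,1/4)$, and let $\pi=(2,\ldots,k,1,k+1,\ldots,n)$ with $k=\lfloor n/L\rfloor$. Every static distance-unbiased rule satisfies $\Pr[T(\pi)\le(1-3\eta)nL^2]\le n^{-2\eta^4}$.
\end{theorem}
\begin{proof}
Let $p$ be the distance distribution. For $d,z,s\in[k]$, define
\[
 q(d)=p(d)+\frac{\eta}{dL},\qquad Q(z)=\sum_{d\le z}d\,q(d),\qquad V(s)=\sum_{z<s}\frac1{Q(z)}.
\]
We have $\sum_{z<k}Q(z)/(z(z+1))\le\sum_{d<k}q(d)\le1+\eta$. By the Cauchy--Schwarz inequality, $V(k)\ge(H_k-1)^2/(1+\eta)\ge(1-\eta)L^2$.

Suppose that the followed cycle has size $s$, and let $Y$ be the decrease of $V$ in the next iteration. Since $Q(z)\ge\eta z/L$ and the size at most halves, $0\le Y\le L/\eta$. Furthermore,
\[
 (n-k)\,\E[Y]\le\sum_{d<s}q(d)\bigl(V(s)-V(\max\{d,s-d\})\bigr)=\sum_{z<s}w(z),
 \quad\text{where}\quad w(z)=\sum_{s-z\le d\le z}\frac{q(d)}{Q(z)}.
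\]
Put $\rho(z)=\sum_{d\le z}q(d)\min\{d,s-z\}/Q(z)$. Then $\rho(z)-w(z)$ is the average of the nonincreasing function $d\mapsto\min\{1,(s-z-1)/d\}$ over $d\le z$, with weights $d\,q(d)$. The same average over $d\le z+1$ is $\rho(z+1)$. Hence $w(z)\le\rho(z)-\rho(z+1)$, and telescoping gives $\E[Y]\le1/(n-k)$.

With $\lambda=\eta^2/L$, we have $e^{\lambda Y}\le1+(1+\eta)\lambda Y$. Sorting requires a total decrease of $V(k)$, and $t\le(1-3\eta)nL^2$ implies $t/(n-k)\le(1-2\eta)L^2$. Markov's inequality thus bounds the probability of sorting within $t$ iterations by
\[
 \exp\Bigl(\lambda L^2\bigl((1+\eta)(1-2\eta)-(1-\eta)\bigr)\Bigr)=n^{-2\eta^4}.\qedhere
\]
\end{proof}

\begin{corollary}
For every fixed $\delta\in(0,1/2]$,
\[
 (1-o(1))n(\log n)^2\le\Tst(n,\delta)\le(c_*+o(1))n(\log n)^2,
\]
whereas the harmonic sorter needs $3n(\log n)^2+\Oh(n\log n)$ iterations.
\end{corollary}

\section{Sharp Lower Bounds for Adaptive and Scheduled Rules}
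\label{sec:lower}

In~\cite{BDL}, consecutive block sizes differ by a factor of about $L^3$, so that the scales can be charged separately. To obtain a sharp bound, we use scales whose ratio tends to $1$ and account for the joint effect of all shorter distances.

\begin{definition}[Token Construction]
\label{def:tokens}
Let $L\le B\le n^{1/10}$, and set
\[
 m=\mu(B)-8,\qquad x_j=e^{j/m},\qquad k_0=\lceil m\log(2B)\rceil,\qquad J=\lfloor m\log(n/B^3)\rfloor.
\]
For each \emph{scale} $k\in\{k_0,\ldots,J\}$, take $\lfloor n/(B^2\ell_k)\rfloor$ blocks of length $\ell_k=\lceil x_k\rceil$. Place all blocks on disjoint intervals of the identity permutation. Rotate each block of scale $k$ cyclically so that its $\lfloor x_k/B\rfloor$ smallest values come last. These values are the \emph{tokens} of scale $k$. Call the resulting permutation $\pi^B$.
\end{definition}

\noindent We have $m=\Oh(B/\log B)$ and $J=\Oh(B^2/\log B)$. In particular, $J+1\le B^2$, so the blocks fit. There are at most $n/B$ tokens in total and at least $n/(8B^3)\ge n/B^4$ at each scale. A token of scale $k$ starts at least $x_k(1-1/B)\ge x_{k-1}$ positions to the right of its target. No accepted exchange crosses the boundary of a block, so all moves of this token are shorter than $x_k$.

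For $0\le j\le J$, \emph{class} $j$ consists of the distances in $(x_{j-1},x_j]$. A \emph{$j$-hit} of a token is a proposal with distance in class $j$ whose right endpoint holds the token. A token moves left only when it is hit. Let $p_t[j]$ be the probability that $p_t$ assigns to class $j$, and define the \emph{masses}
\[
 M_j(t)=\frac\sigma n\sum_{u<t}p_u[j],\qquad\text{where }\sigma=1+\frac3B.
\]
The first lemma bounds the hits by processes whose joint law does not depend on the rule.

\begin{lemma}
\label{lem:clocks}
The run of any adaptive rule on $\pi^B$ can be coupled with independent unit-rate Poisson processes $N_{v,j}$, one for each token $v$ and class $j$, such that $v$ receives at most $N_{v,j}(M_j(t))$ $j$-hits in the first $t$ iterations, for every $t$.
\end{lemma}
\begin{proof}
Suppose that after $t$ iterations each $N_{v,j}$ has been revealed up to time $M_j(t)$. Once $p_t$ is chosen, reveal it for a further time $\sigma p_t[j]/n$. Given the past, these increments are independent Poisson variables with total mean at most $\sigma/B$.

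Let $E_{v,j}$ be the event that the increment of $N_{v,j}$ is one and all other increments are zero. These events are disjoint, and the conditional probability of $E_{v,j}$ is at least
\[
 \frac{\sigma p_t[j]}n\,e^{-\sigma/B}\ge\frac{p_t[j]}{n-n/B^3}.
\]
Since $x_J\le n/B^3$, the right-hand side bounds the probability of a $j$-hit of $v$. The different hits are disjoint events as well. Using additional randomness, we can therefore draw the proposal from its correct conditional law so that a $j$-hit of $v$ occurs only on $E_{v,j}$.
\end{proof}

\noindent Call a token $v$ of scale $k$ \emph{slow} for a vector $M=(M_0,\ldots,M_J)$ if
\[
 \sum_{j=0}^kx_jN_{v,j}(M_j)<x_{k-1}.
\]
Suppose that $M_j\ge M_j(t)$ for all $j$. By Lemma~\ref{lem:clocks}, a token that is slow for $M$ cannot have reached its target by time $t$. We next show that every fixed vector with a small enough sum is likely to have a slow token. The scale is found by the prefix-minimum argument familiar from the rising sun lemma.

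\begin{lemma}
\label{lem:slow}
Let $M$ be a fixed nonnegative vector with $\sum_jM_j\le J-k_0$. The probability that no token is slow for $M$ is at most $\exp(-B^3ne^{-B})$.
\end{lemma}
\begin{proof}
Choose $k\in\{-1,0,\ldots,J\}$ to minimize $P_k=\sum_{j=0}^k(M_j-1)$. We have $P_J\le-k_0-1$, whereas $P_i\ge-i-1>-k_0-1$ for $i<k_0$. Hence $k\ge k_0$. By minimality,
\begin{equation}
 \sum_{j=i}^kM_j\le k+1-i=m\log\frac{x_{k+1}}{x_i}\qquad\text{for }0\le i\le k.
 \label{eq:tails}
\end{equation}

Fix a token $v$ of scale $k$. The variable $\sum_{j\le k}x_jN_{v,j}(M_j)$ is the sum of the points of a Poisson process whose intensity has an atom of size $M_j$ at each $x_j$ with $j\le k$. By \eqref{eq:tails}, this intensity gives mass at most $m\log(x_{k+1}/y)$ to $[y,\infty)$, for every $0<y\le x_{k+1}$. This is exactly the mass that the intensity $m\,du/u$ on $(0,x_{k+1}]$ gives to $[y,\infty)$.

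Generate both Poisson processes by applying their inverse tail functions to one unit-rate process. Each point of the first is then at most the corresponding point of the second. Thus the sum is stochastically dominated by $x_{k+1}D_m$. By Lemma~\ref{lem:dickman}(i) and (iii),
\[
 \Pr[v\text{ is slow}]\ge F(e^{-2/m})=e^{-2}F(1)\ge B^7e^{-B}.
\]
These events are independent for the at least $n/B^4$ tokens of scale $k$, which proves the claim.
\end{proof}

\noindent A scheduled rule commits to one mass vector in advance. An adaptive rule chooses its vector during the run, but after rounding there are few enough vectors for a union bound.

\begin{theorem}
\label{thm:lower}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
 \item Every adaptive distance-unbiased rule satisfies
 \[
  \Pr[T(\pi^L)\le nL\mu(L)-CnL]\le e^{-L^2}.
 \]
 \item For $0<\delta\le1/2$ and $B=\log(n/\delta)$, we have $\Tsch(n,\delta)\ge nL\mu(B)-CnB$.
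\end{enumerate}
\end{theorem}
\begin{proof}
If $B>n^{1/10}$, then $L\mu(B)=\Oh(B)$ and (ii) is trivial. For $L\le B\le n^{1/10}$, start from $\pi^B$ and put $t=\lfloor n(J-k_0-1)/\sigma\rfloor$. Since $J-k_0=mL-\Oh(m\log B)$ and $m\log B=\Oh(B)$, we have
\[
 t=nL\mu(B)-\Oh(nB)\qquad\text{and}\qquad\sum_jM_j(t)\le J-k_0-1.
\]
In (ii), the masses are deterministic and $ne^{-B}=\delta$. Lemma~\ref{lem:slow} gives $\Pr[T(\pi^B)\le t]\le\exp(-B^3\delta)<1-\delta$.

For (i), take $B=L$ and round each $M_j(t)$ up to a multiple of $L^{-2}$. Since $J+1\le L^2$, the rounded vector has sum at most $J-k_0$. There are at most $(L^4+1)^{J+1}=\exp(\Oh(L^2))$ such vectors. By Lemma~\ref{lem:slow}, all of them have a slow token, except with probability $\exp(\Oh(L^2)-L^3)\le e^{-L^2}$.
\end{proof}

\section{Matching Scheduled and Adaptive Rules}
\label{sec:upper}

The bounds \eqref{eq:tails} are all tight when the mass is spread evenly over the logarithm of the distance. Our rules follow this profile: the exchange distance shrinks by a factor of $e$ about every $nm$ iterations. Short cleaning phases keep the misplaced bits so sparse that they rarely obstruct each other.

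\begin{definition}[Cooling Rules]
\label{def:rules}
For $B\ge L$, set
\[
 m=\mu(B)+2,\quad N=\Bigl\lceil\frac{nm\log B}{1-1/B}\Bigr\rceil,\quad\kappa=\frac{\log B}N,\quad Z=12n\log B,\quad\tau=\lceil44Z\log B\rceil.
\]
Let $r_j=nB^{3-j}$, and let $h\ge0$ be the least index with $r_h<B^{12}$. A \emph{cooling rule} runs $h$ epochs. With $r=r_{j-1}$ and $r'=r_j$, epoch $j$ has two phases.
\begin{description}
 \item[Cooling.] For $i=0,\ldots,N-1$, put $\rho=re^{-\kappa i}$ and perform one iteration with a uniform distance from $\{\lceil\rho\rceil+1,\ldots,\lceil\rho\rceil+\lceil\rho/B\rceil\}$.
 \item[Cleaning.] Use the harmonic rule on $[r'/B^9,\,2B^2r']$, for a duration specified below.
\end{description}
After the last epoch, the rule uses the harmonic rule on $[1,2B^{13}]$.
\end{definition}

\noindent We have $h\le L/\log B$, and $r'\ge B^{11}$ in every epoch. Consequently,
\begin{equation}
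 hN\le nL\mu(B)+\Oh(nL)\qquad\text{and}\qquad h\tau=\Oh(nL\log B).
 \label{eq:time}
\end{equation}
Let $F=F_m$ and $\varepsilon=nF(1)$. Lemma~\ref{lem:dickman}(iii) gives $\varepsilon\le ne^{-B}/B^2$. We measure progress at radius $r$ by the potential
\[
 G_r=\frac1{r^2}\sum_{x\in\cM,\ x>r}x\,F(x/r).
\]
A permutation is \emph{$r$-sparse} if $U_c\le r/B^3$ for all $c$. It is \emph{$r$-good} if, in addition, $G_r\le1$. Both properties persist once they hold. Every permutation is $r_0$-good and has $G_{r_0}=0$.

For $r\ge1$, every $r$-good permutation satisfies
\begin{equation}
 \Delta\le Br.
 \label{eq:displacement}
\end{equation}
Otherwise $\cM$ would contain all integers in $[2mr,Br]$. There are more than $r$ of them, and each contributes at least $m/r$ to $G_r$ because $F(2m)\ge1/2$.

We first show that cooling costs only a factor polynomial in $B$, although it multiplies the arguments of $F$ by $B$.

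\begin{lemma}
\label{lem:cooling}
If an epoch starts from an $r$-good permutation $\pi$, then at the end of its cooling phase
\[
 \E[G_{r'}]\le B^3\bigl(G_r(\pi)+\varepsilon\bigr).
\]
\end{lemma}
\begin{proof}
We track $\Psi=\sum_{x\in\cM}F(x/\rho)$, where $\rho$ is the current radius. Each iteration replaces $\rho$ by $\rho e^{-\kappa}$, and the phase ends with $\rho=r'$. Note that $m\kappa\le(1-1/B)/n$. Consider one iteration and a misplaced bit of depth $x=y\rho$.

Suppose first that $y>1+2/B$. Then all distances in use are smaller than $x$. There are at least $\rho/B\ge r/B^2$ of them, and at most $r/B^3$ are not free. The bit therefore moves by at least $\rho+1$ with probability at least $(1-1/B)/n\ge m\kappa$. Since $(e^\kappa-1)x\le2\kappa n\le1$, we have
\[
 \frac{x-\rho-1}{\rho e^{-\kappa}}\le\frac{x-\rho}{\rho}=y-1.
\]
So the bit contributes at most $F(y-1)$ after such a move, and at most $F(e^\kappa y)$ in any case. By Lemma~\ref{lem:dickman}(ii), its expected new contribution is at most
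\[
 (1-m\kappa)F(e^\kappa y)+m\kappa F(y-1)\le F(y).
\]

If $y\le1+2/B$, then Lemma~\ref{lem:dickman}(ii) and $m=o(B)$ show that the contribution grows by at most
\[
 (e^{m\kappa}-1)(1+2/B)^mF(1)\le4m\kappa F(1).
\]

Throughout the phase, $|\cM|\le2nr/B^3$. Initially $\Psi\le rG_r(\pi)+|\cM|F(1)$. As $N\kappa=\log B$, the final value of $\Psi$ satisfies
\[
 \E[\Psi]\le rG_r(\pi)+(1+4m\log B)\frac{2r\varepsilon}{B^3}\le r\bigl(G_r(\pi)+\varepsilon\bigr).
\]
By \eqref{eq:displacement}, all depths are at most $Br$. Hence $G_{r'}\le Br\Psi/(r')^2=B^3\Psi/r$ at the end of the phase.
\end{proof}

\noindent Cleaning restores sparsity at the new radius and then recovers the factor $B^3$.

\begin{lemma}
\label{lem:cleaning}
Suppose that an epoch starts from an $r$-good permutation $\pi$ and that its cleaning phase lasts $2(\tau+s)$ iterations, where $s\ge0$ is an integer. Let $\cU$ be the event that the permutation is $r'$-sparse halfway through this phase. Then, with $G_{r'}$ evaluated at the end of the epoch,
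\[
 \Pr[\neg\,\cU]\le e^{-B^2}e^{-s/(8Z)}
 \qquad\text{and}\qquad
 \E[G_{r'}\ind_{\cU}]\le B^{-2}e^{-s/(8Z)}\bigl(G_r(\pi)+\varepsilon\bigr).
\]
\end{lemma}
\begin{proof}
Each pair at a distance $d\in[r'/B^9,2B^2r']$ is proposed with probability at least $1/(dZ)$. By \eqref{eq:displacement}, we have $\Delta\le B^2r'$.

Fix a threshold $c$ and put $I_*=(r'/B^3)^2$. By Lemma~\ref{lem:basic}(ii), the phase starts with $I_c\le B^{10}I_*$, and $I_c\le I_*$ implies $U_c\le r'/B^3$. All inversions lie in a window of at most $2B^2r'$ positions. So none is too long for the rule, and at most $2(r')^2/B^7\le I_*/2$ are too short.

While $I_c>I_*$, the relative decrease $\xi$ of $I_c$ in one iteration thus satisfies
\[
 \E[\xi]\ge\frac1{2Z}\qquad\text{and}\qquad0\le\xi\le\frac{2B^2r'}{I_*}=\frac{2B^8}{r'}\le B^{-2}.
\]
With $k=B^2$, we have $(1-\xi)^k\le1-k\xi/2$. Each iteration therefore multiplies the expectation of $I_c^k\ind_{\{I_c>I_*\}}$ by at most $e^{-k/(4Z)}$. Markov's inequality and a union bound over $c$ give
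\[
 \Pr[\neg\,\cU]\le n\bigl(B^{10}e^{-(\tau+s)/(4Z)}\bigr)^k\le nB^{-B^2}e^{-s/(8Z)}.
\]
Since $n\le e^B$, this proves the first claim.

Now assume $\cU$, and consider a bit of depth $x>r'$ during the second half of the phase. It has at least $x/2-1-r'/B^3\ge x/4$ free distances in $[x/2,x)$. Each of the corresponding pairs is proposed with probability at least $1/(xZ)$, and exchanging it at least halves the contribution of the bit to $G_{r'}$. So each iteration multiplies the expectation of $G_{r'}$ by at most $1-1/(8Z)$. The second claim follows from Lemma~\ref{lem:cooling} and $e^{-\tau/(8Z)}\le B^{-5}$, as $G_{r'}$ does not increase during the first half.
\end{proof}

\noindent A scheduled rule cannot see whether an epoch has succeeded, so it cools slowly enough for all epochs to succeed at once. An adaptive rule can cool faster and extend a cleaning phase when needed.

\begin{theorem}
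\label{thm:upper}
There is an absolute constant $C$ such that the following hold for every $\delta\in(0,1/2]$ and every $\pi$.
\begin{enumerate}
 \item The scheduled cooling rule with $B=\log(n/\delta)$ and cleaning phases of length $2\tau$ satisfies
 \[
  \Pr[T(\pi)>nL\mu(B)+CnB\log B]\le\delta.
 \]
 \item The adaptive cooling rule with $B=L$ that cleans in epoch $j$ until the permutation is $r_j$-good satisfies
 \[
  \Pr[T(\pi)>nL\mu(L)+Cn\log(n/\delta)\log L]\le\delta.
 \]
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that the epochs end in an $r_h$-good permutation. Then $\Delta\le B^{13}$ by \eqref{eq:displacement}. Lemma~\ref{lem:harmonic} shows that the final phase sorts within
\begin{equation}
 \bigl\lceil14n\log B\,\log(2n^3/\delta)\bigr\rceil=\Oh\bigl(n\log(n/\delta)\log B\bigr)
 \label{eq:final}
\end{equation}
iterations, except with probability $\delta/2$.

(i) Here $\varepsilon\le\delta/B^2$. Let $\cU_j$ be the event $\cU$ for epoch $j$. Let $\cE_j$ be the event that, for every $i\in[j]$, the event $\cU_i$ occurs and epoch $i$ ends in an $r_i$-good permutation. Put $g_0=0$ and
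\[
 g_j=\E\bigl[G_{r_j}\ind_{\cE_{j-1}\cap\,\cU_j}\bigr],
\]
with $G_{r_j}$ evaluated at the end of epoch $j$. Lemma~\ref{lem:cleaning} with $s=0$ gives $g_j\le B^{-2}(g_{j-1}+\varepsilon)$, so $g_j\le\varepsilon$ for all $j$. By the same lemma and Markov's inequality,
\[
 \Pr[\cE_{j-1}\setminus\cE_j]\le e^{-B^2}+\varepsilon.
\]
Since $h\le B$ and $\delta\ge e^{-B}$, the event $\cE_h$ fails with probability at most $\delta/2$. Adding the times in \eqref{eq:time} and \eqref{eq:final} proves (i).

(ii) Here $\varepsilon\le1$, and every epoch starts from a good permutation. By Lemma~\ref{lem:cleaning} and Markov's inequality, a cleaning phase lasts more than $2(\tau+s)$ iterations with probability at most
\[
 (e^{-B^2}+2B^{-2})e^{-s/(8Z)}\le e^{-s/(8Z)},
\]
conditional on all earlier epochs. The total cleaning time is therefore stochastically dominated by $h(2\tau+2)+16ZY$, where $Y$ is a sum of $h$ independent exponential variables with mean one. Since $\E[e^{Y/2}]=2^h$, we have $Y\le2h+2\log(2/\delta)$ except with probability $\delta/2$. Together with \eqref{eq:time} and \eqref{eq:final}, this proves (ii).
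\end{proof}

\noindent We can now state the main result.

\begin{corollary}
\label{cor:main}
Uniformly for $0<\delta\le1/2$, and with $B=\log(n/\delta)$,
\begin{align*}
 \Tsch(n,\delta)&=\frac{nB\log n}{W(e^{\gamma-1}B)}+\Oh(nB\log B),\\
 \Tad(n,\delta)&=\frac{n(\log n)^2}{W(e^{\gamma-1}\log n)}+\Oh(nB\log\log n).
\end{align*}
In both classes, the optimal worst-case expected runtime is
\[
 \frac{n(\log n)^2}{W(e^{\gamma-1}\log n)}+\Oh(n\log n\log\log n).
\]
\end{corollary}
\begin{proof}
The first two formulas combine Theorems~\ref{thm:lower} and~\ref{thm:upper}. Theorem~\ref{thm:lower}(i) also gives the lower bound on the expectation in both classes.

For the upper bound, run the scheduled rule with $\delta=1/L$ until the deadline in Theorem~\ref{thm:upper}(i), and then switch to the harmonic sorter. Since $\mu(L+\log L)=\mu(L)+\Oh(1)$, the deadline is $nL\mu(L)+\Oh(nL\log L)$. It is missed with probability at most $1/L$. In that case, Lemma~\ref{lem:harmonic} bounds the expected remaining time by $\Oh(nL^2)$.
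\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The optimal expected runtimes of scheduled and adaptive distance-unbiased rules are both $(1+o(1))n(\log n)^2/\log\log n$, and they agree to every order in $1/\log\log n$. The advantage of adaptation lies in reliability. By Corollary~\ref{cor:main}, the ratio $\Tsch/\Tad$ tends to $1+a$ for $\delta=n^{-a}$, and it is $\Theta(\sqrt{\log n})$ for $\delta=\exp(-(\log n)^{3/2})$. The error terms in our upper and lower bounds still differ by a factor of $\log\log n$, which comes from the cleaning phases and the final phase.

For static rules, our bounds leave the optimal constant in the interval $[1,c_*]$. We conjecture that it equals $c_*$. The larger-part argument of Theorem~\ref{thm:static-lower} follows a single piece of a single cycle, whereas a matching lower bound would presumably have to control the slowest of many interacting entries. Rules that favor some pairs over others at the same distance, which Olesker-Taylor's question~\cite{OT} also allows, are not covered by our lower bounds.

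\end{document}
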